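\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Mink}{\mathbb E^{1,2}}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\dd}{\mathrm d}
\newcommand{\SO}{\mathrm{SO}_0(1,2)}

\newtheorem{theo}{Theorem}
\newtheorem*{theon}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}

\title{Alexandrov Theorem for radiant spacetimes\\ by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Sigma$ be a closed locally Euclidean surface with cone angles $\theta_\sigma$, and choose
masses $\bar\kappa_\sigma\in[0,2\pi]$ with $\bar\kappa_\sigma<\theta_\sigma$. Extending a Theorem
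of Fillastre, Brunswic proved that $\Sigma$ is, in exactly one way, a convex polyhedral
Cauchy-surface of a flat radiant spacetime whose singular lines have these masses. We give a short
elementary proof. Uniqueness is read at a point where the difference of two heights is maximal.
Existence follows by pushing the vertices to the future as far as the masses allow, as Volkov did
for convex caps. The argument needs no weighted flipping algorithm, no Einstein-Hilbert functional
and no index theory, and it yields uniqueness for arbitrary masses.
\end{abstract}

\tableofcontents

\section{Introduction}

Four equilateral triangles can be glued into a sphere which is flat except at four cone points of
angle $\pi$. This abstract surface remembers the regular tetrahedron: it bounds no other convex
body. Alexandrov discovered that the phenomenon is general.

\begin{theon}[\cite{Al42}]
Every locally Euclidean sphere with cone angles smaller than $2\pi$ is isometric to the boundary of
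a convex polyhedron of $\mathbb E^3$, possibly a doubly covered polygon. The polyhedron is unique
up to congruence.
\end{theon}

When the cone angles are all larger than $2\pi$, the natural ambient space is Minkowski space
$\Mink$. Fillastre \cite{Fi} showed, by the deformation method, that the universal cover of such a
surface bounds a unique convex Fuchsian polyhedron; see \cite{FP} for non-linear holonomies.
Brunswic \cite{Br} then removed all restrictions on the cone angles by allowing singular lines in
the ambient spacetime. His result reads as follows, with the definitions recalled in
Section~\ref{sec:radiant}.

\begin{theon}[\cite{Br}]
Let $\Sigma$ be a closed locally Euclidean surface with marked conical singularities of angles
$(\theta_\sigma)_{\sigma\in S}$. Let $\bar\kappa\in[0,2\pi]^S$ satisfy
$\bar\kappa_\sigma<\theta_\sigma$ for all $\sigma$. Then $(\Sigma,S)$ has a convex polyhedral
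embedding $\iota$ into a radiant spacetime $M\simeq\Sigma\times\RR$ whose marked lines have masses
$(\bar\kappa_\sigma)_{\sigma\in S}$. The couple $(M,\iota)$ is unique up to equivalence.
\end{theon}

Fillastre's Theorem is the case where all masses are $2\pi$. The only proof of the general
statement known to us is that of \cite{Br}, which follows the variational method of Bobenko,
Fillastre and Izmestiev \cite{BI,Iz,FI}. Our purpose is to give a simpler one. It goes as follows:
\begin{enumerate}
\item encode $(M,\iota)$ by the squared Lorentzian distance to the origin, a function $u$ on
$\Sigma$ (Section~\ref{sec:susp});
\item bound the gradient of $u$, so that the convex embeddings of masses at most $\bar\kappa$ form
a compact set (Section~\ref{sec:domain});
\item read each mass as the length of a spherical polygon, and deduce two inequalities
(Section~\ref{sec:stalk});
\item prove uniqueness at a maximum point of $\sqrt v-\sqrt u$, and existence by maximising
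$\sum_{\sigma\in S}u(\sigma)$ on the compact set of step~2 (Section~\ref{sec:max}).
\end{enumerate}
The table lists the parts of the earlier proof which are thereby avoided.

\begin{center}\small
\begin{tabular}{|p{0.50\linewidth}|p{0.41\linewidth}|}\hline
In \cite{Br} & Here\\ \hline
Construction and asymptotics of long thin immersed hinges &
One gradient bound (Lemma~\ref{lem:grad})\\ \hline
Weighted flipping algorithm; convexity and boundary of the domain of admissible times &
A convex envelope on a convex polygon (Lemma~\ref{lem:raise})\\ \hline
Lorentzian Schl\"afli formula, Einstein-Hilbert functional, its Hessian, and the index of its
gradient on each stratum &
First variation of length (Lemma~\ref{lem:mono}) and a maximum principle
(Proposition~\ref{prop:comp})\\ \hline
\end{tabular}
\end{center}

We use no result of \cite{Br}. Besides textbook geometry, we rely only on two classical facts about
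Euclidean cone surfaces, stated in Section~\ref{sec:domain}. We do not recover the convex
functional of \cite{Br} or the description of its domain, which have their own interest. On the
other hand, uniqueness comes out for all masses, as it does for generalised caps \cite{Iz} and for
cusps with particles \cite{FI}.

Several ideas are borrowed. Distance-like functions, Q-convexity, stalks and their spherical
interpretation are taken from \cite{Br}, the first two notions going back to \cite{BI}.
Section~\ref{sec:susp} and Lemma~\ref{lem:wedge} reprove statements of \cite{Br}. Maximising
heights under one-sided constraints on the angles is Volkov's method for convex caps \cite{Vo60}.
Proving rigidity by a comparison at an extremal vertex is in the tradition of Pogorelov and Volkov
\cite{Po,Vo56}. Izmestiev \cite{Iz} bounds a gradient on a cap by following a generic geodesic.

Finally, the case $\bar\kappa=0$ corresponds to Penner's convex hull construction \cite{Pe}, whose
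faces are the Delaunay cells of $\Sigma$. It will provide the first element of our compact set.

\section{Radiant spacetimes}\label{sec:radiant}

This section contains only definitions. We write $\Mink$ for $\RR\times\RR^2$ with the metric
$\langle\cdot,\cdot\rangle=-\dd t^2+|\dd x|^2$, and $I^+(O)$ for the open future cone of the
origin.

\subsection{Local models}

\begin{defi}[Model spaces]
With $(b,\psi)$ polar coordinates on a plane, set
\begin{align*}
\CC_\alpha&=\{t>b\geq0\},& &-\dd t^2+\dd b^2+b^2\dd\psi^2,& &\psi\in\RR/\alpha\ZZ\quad(\alpha>0),\\
\CC_0&=\{t>0,\ b\geq0\},& &-2\,\dd t\,\dd b+b^2\dd\psi^2,& &\psi\in\RR/\ell\ZZ.
\end{align*}
The axis $\{b=0\}$ of $\CC_\alpha$ has \emph{mass} $\alpha$. The \emph{radial field} is
$X=t\partial_t+b\partial_b$.
\end{defi}

The substitution $(t,b,\psi)\mapsto(\lambda t,b/\lambda,\lambda\psi)$ shows that the period
$\ell>0$ is irrelevant. The BTZ coordinates of \cite{Br} on $\CC_0$ are $\tau=t+b/2$ and
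$\mathfrak r=b$. Away from its axis, each model is locally isomorphic to $\CC_{2\pi}=I^+(O)$, where
$X$ is the position vector.

A \emph{$\CC_{\geq0}$-manifold} is a manifold modelled on these spaces, with changes of charts
preserving the metric, the orientation and $X$. Morphisms preserve the same data. On the regular
locus, this amounts to an $(\SO,I^+(O))$-structure.

\subsection{Causal structure and polyhedral embeddings}

A \emph{Cauchy-surface} is a surface which every inextendible causal curve meets exactly once. A
\emph{Cauchy-embedding} is an injective morphism sending a Cauchy-surface to a Cauchy-surface. The
field $X$ is future causal and nowhere zero, so its maximal integral curves, the \emph{leaves}, are
inextendible causal curves.

\begin{defi}
A \emph{radiant spacetime} is a $\CC_{\geq0}$-manifold $M$ with a compact Cauchy-surface, such that
every Cauchy-embedding of $M$ is onto.
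\end{defi}

From now on $(\Sigma,g)$ is a closed, connected, oriented, locally Euclidean surface with conical
singularities. The set $S\subset\Sigma$ is finite, non-empty and contains the singularities, and
$\theta_\sigma$ is the angle at $\sigma\in S$. Triangulations are geodesic and have vertex set $S$;
loops and multiple edges are allowed.

\begin{defi}
A \emph{polyhedral embedding} is an orientation preserving homeomorphism $\iota$ from $\Sigma$ to a
Cauchy-surface of a radiant spacetime $M$, which sends $\Sigma\setminus S$ into the regular locus
and is affine and isometric on each triangle of some triangulation. Its \emph{marked lines} are the
leaves through $\iota(S)$.

It is \emph{convex} if the causal future $P=J^+(\iota(\Sigma))$ contains every spacelike geodesic
segment of the regular locus whose ends lie in $P$. Two couples $(M,\iota)$ and $(M',\iota')$ are
\emph{equivalent} if $\iota'=f\circ\iota$ for an isomorphism $f:M\to M'$.
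\end{defi}

\section{Suspension of a distance-like function}\label{sec:susp}

We translate the Theorem into a statement about functions on $\Sigma$. No Lorentzian geometry is
needed afterwards.

\subsection{Distance-like functions and their masses}

\begin{defi}
A continuous function $u:\Sigma\to\RR_+$ is \emph{distance-like} if there is a triangulation $\TT$
such that $u+|x|^2$ is affine on each triangle, $x$ being a Euclidean coordinate. We say that $\TT$
\emph{carries} $u$.

The \emph{bending} of an edge is the jump of the derivative of $u$ along a unit speed segment
crossing it orthogonally; it is constant along the edge. The function $u$ is \emph{Q-convex} if it
is distance-like and all bendings are non-negative.
\end{defi}

By affine interpolation, the functions carried by $\TT$ are parametrised by $u_{|S}\in\RR_+^S$, and
the bendings are affine in these parameters. On each triangle, $u$ is strictly concave, hence
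positive off the vertices, and $u=c^2-|x-\omega|^2$ for some $c>0$ and $\omega\in\RR^2$. If $u$ is
Q-convex and $\xi$ is a unit speed geodesic whose interior avoids $S$, then
\begin{equation}\label{eq:conv}
s\longmapsto u(\xi(s))+s^2\quad\text{is convex.}
\end{equation}

In polar coordinates $(r,\phi)$ around $\sigma\in S$, a distance-like function reads
\begin{equation}\label{eq:polar}
u=h^2+2r\,q(\phi)-r^2,\qquad h=\sqrt{u(\sigma)}.
\end{equation}
Here $q$ is continuous and $\theta_\sigma$-periodic. Between two edges it is a \emph{sinusoid},
that is, of the form $A\cos\phi+B\sin\phi$. At an edge, $2q'$ jumps by the bending. If $h=0$, then
$u\geq0$ forces $q>0$. We may thus define
\begin{equation}\label{eq:mass}
\kappa_\sigma(u)=\int_0^{\theta_\sigma}\frac{h\sqrt{h^2+q^2+q'^2}}{h^2+q^2}\,\dd\phi .
\end{equation}
This number vanishes if and only if $u(\sigma)=0$. Since the denominator is never zero, it is
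continuous in $u_{|S}\in\RR_+^S$ when $\TT$ is fixed.

When $h>0$, the radial derivative $\rho=q/h$ of $\sqrt u$ is called the \emph{stalk} of $u$ at
$\sigma$. Consider the curve of longitude $\phi$ and latitude $\arctan\rho(\phi)$ on the unit
sphere:
\begin{equation}\label{eq:gamma}
\gamma_\rho=\frac{(\cos\phi,\sin\phi,\rho)}{\sqrt{1+\rho^2}},\qquad
|\gamma_\rho'|=\frac{\sqrt{1+\rho^2+\rho'^2}}{1+\rho^2}.
\end{equation}
Then $\kappa_\sigma(u)$ is the length $K(\rho)$ of $\gamma_\rho$ over $[0,\theta_\sigma]$.

\subsection{Polyhedral embeddings}

\begin{theo}\label{theo:dict}
The map $(M,\iota)\mapsto u=-\langle X,X\rangle\circ\iota$ is a bijection from equivalence classes
of polyhedral embeddings to distance-like functions. The spacetime $M$ is homeomorphic to
$\Sigma\times\RR$ and regular off its marked lines, whose masses are the $\kappa_\sigma(u)$.
\end{theo}

\begin{proof}
Given a distance-like $u$, let $M(u)=\Sigma\times(0,\infty)$, with coordinates $(x,R)$, and set
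\begin{equation}\label{eq:G}
G=R^2g-\dd R\;\dd(Ru),\qquad X=R\partial_R,\qquad \iota(x)=(x,1).
\end{equation}

\emph{Regular charts.} If $j$ is an affine isometric map from a triangle to $\Mink$ with
$\langle j,j\rangle=-u$, then $(x,R)\mapsto Rj(x)$ pulls the Minkowski metric back to $G$. Taking
$j(x)=(c,x-\omega)$ identifies the part of $M(u)$ over a triangle with a cone of $\Mink$, on which
$R=t/c$ is linear. Two adjacent cones are glued by a linear isometry between timelike faces, which
extends to an element of $\SO$. This gives charts over $\Sigma\setminus S$.

\emph{Marked lines.} Near $\sigma$, insert \eqref{eq:polar} into \eqref{eq:G} and put $y=Rr$:
\[
G=\dd y^2+y^2\dd\phi^2-h^2\dd R^2-2\,\dd R\;\dd(yq).
\]
\begin{itemize}
\item If $h>0$, put $t=hR+y\rho$, $b=y\sqrt{1+\rho^2}$ and $\dd\psi=|\gamma_\rho'|\,\dd\phi$. Then
\[
G=-\dd t^2+|\dd(b\gamma_\rho)|^2=-\dd t^2+\dd b^2+b^2\dd\psi^2,
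\]
and $\psi$ has period $\kappa_\sigma(u)$.
\item If $h=0$, put $t=R-y/(2q)$, $b=yq$ and $\dd\psi=q^{-2}\sqrt{q^2+q'^2}\,\dd\phi$. Then
$\dd y^2+y^2\dd\phi^2=\dd b\;\dd(y/q)+b^2\dd\psi^2$, so $G=-2\,\dd t\,\dd b+b^2\dd\psi^2$.
\end{itemize}
In both cases $t$ and $b$ are homogeneous of degree one in $R$, so we have a chart with values in
$\CC_{\kappa_\sigma(u)}$.

\emph{The manifold $M(u)$ is a radiant spacetime.} The levels of $R$ are spacelike, so a causal
curve can be parametrised by $\log R$. Then $|\dot x|^2\leq\dd u(\dot x)+u$, which bounds
$|\dot x|$. If $\log R$ stayed bounded at one end of the curve, the curve would have an endpoint.
Hence $\{R=1\}$ is a Cauchy-surface, with causal future $\{R\geq1\}$. Given a Cauchy-embedding
$M(u)\to M'$, every leaf of $M'$ meets the image. It is then contained in the image, since $X$ is
complete on $M(u)$. So the embedding is onto.

\emph{Bijectivity.} We recover $u$ from $M(u)$ because $G(X,X)=-R^2u$. Conversely, let $(M,\iota)$
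be a polyhedral embedding and $u=-\langle X,X\rangle\circ\iota$. On a triangle, $\iota$ reads in
charts as an affine isometric map $j$, so $u=-\langle j,j\rangle$ is distance-like. Let $\Phi(x,R)$
be the point reached from $\iota(x)$ by following $X$ for time $\log R$. Every leaf meets
$\iota(\Sigma)$ exactly once, so $\Phi$ is a continuous bijection, hence a homeomorphism, from an
open subset of $M(u)$ to $M$. In charts $\Phi(x,R)=Rj(x)$, so $\Phi$ is a morphism. Thus
$\Phi^{-1}:M\to M(u)$ is a Cauchy-embedding sending $\iota(x)$ to $(x,1)$. It is onto because $M$
is a radiant spacetime.
\end{proof}

\subsection{Convex embeddings}

\begin{prop}\label{prop:convex}
A polyhedral embedding is convex if and only if its function $u$ is Q-convex.
\end{prop}

\begin{proof}
Work in a chart around an interior point $p$ of an edge, and let $\Pi$ be the plane through $O$ and
the edge. Let $N\in\Pi$ be the future unit vector orthogonal to the edge, and let $n$ be the unit
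normal of $\Pi$ pointing from the first face to the second. The unit vectors tangent to the faces,
orthogonal to the edge and pointing the same way are
\[
n_i=\cosh(a_i)\,n+\sinh(a_i)\,N,\qquad i=1,2.
\]
The derivative of $u$ along $n_i$ is $-2\langle p,N\rangle\sinh a_i$, and $\langle p,N\rangle<0$.
So the bending has the sign of $a_2-a_1$.

On the two sides of $\Pi$, the function $R$ is given by linear forms $R_1,R_2$ which agree on $\Pi$
and are positive at $N$. From $R_i(n_i)=0$ we get $R_i(n)=-R_i(N)\tanh a_i$. Therefore
$R=\min(R_1,R_2)$ near $p$ if the bending is non-negative. Otherwise $R=\max(R_1,R_2)$ with
$R_1\neq R_2$.

If $u$ is Q-convex, $R$ is thus concave along geodesics, and $P=\{R\geq1\}$ is convex. If some
bending is negative, then $R<1$ inside the spacelike chord from $p-\varepsilon n_1$ to
$p+\varepsilon n_2$, and $P$ is not convex.
\end{proof}

\section{Domain of subsolutions}\label{sec:domain}

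For $\bar\kappa\in\RR_+^S$, define
\[
\PP(\bar\kappa)=\{u\text{ Q-convex}\ :\ \kappa_\sigma(u)\leq\bar\kappa_\sigma
\text{ for all }\sigma\in S\},
\]
with the topology of uniform convergence. The goal of this section is the following.

\begin{theo}\label{theo:compact}
If $\bar\kappa_\sigma<\theta_\sigma$ for at least one $\sigma$, then $\PP(\bar\kappa)$ is non-empty
and compact, and $\kappa$ is continuous on it.
\end{theo}

We use two classical facts about closed Euclidean cone surfaces; see \cite{ILTC} and
\cite[Section~2]{BS}.
\begin{itemize}
\item[(F1)] Two given points are joined by finitely many geodesic arcs of length at most $L$ whose
interior avoids $S$. In particular, finitely many triangulations have all their edges of length at
most $L$.
\item[(F2)] There is a Delaunay triangulation: when the two triangles along any edge are unfolded
in the plane, neither has a vertex inside the circumcircle of the other.
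\end{itemize}

\begin{lem}\label{lem:grad}
Let $D$ be the diameter of $\Sigma$. Every Q-convex function satisfies $|\nabla u|\leq4D$ on each
triangle.
\end{lem}

\begin{proof}
Let $\delta=\max u-\min u>0$ and let $x$ be interior to a triangle. By (F1), for all but countably
many unit vectors $e$ at $x$, the geodesic $\xi$ with initial velocity $e$ never meets $S$. By
\eqref{eq:conv},
\[
\delta\ \geq\ u(\xi(s))-u(x)\ \geq\ s\,\dd u(e)-s^2\qquad\text{for all }s>0 .
\]
Taking $s=\sqrt\delta$ gives $\dd u(e)\leq2\sqrt\delta$ for a dense set of $e$, so
$|\nabla u|\leq2\sqrt\delta$. This implies $\delta\leq2D\sqrt\delta$, that is,
$\sqrt\delta\leq2D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:compact}]
Let $u_0$ vanish on $S$ and be carried by a Delaunay triangulation. On each triangle, $-u_0$ is the
power with respect to the circumcircle, so (F2) says exactly that the bendings are non-negative. As
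$\kappa(u_0)=0$, we have $u_0\in\PP(\bar\kappa)$.

Let $u\in\PP(\bar\kappa)$. Lemma~\ref{lem:grad} gives $|q|\leq2D$ in \eqref{eq:polar}, so by
\eqref{eq:mass}
\[
\bar\kappa_\sigma\ \geq\ \kappa_\sigma(u)\ \geq\ \frac{\theta_\sigma\,h}{\sqrt{h^2+4D^2}}.
\]
At a point where $\bar\kappa_\sigma<\theta_\sigma$ this bounds $h$, and then Lemma~\ref{lem:grad}
bounds $u$ on $\Sigma$. Along an edge of length $l$ the derivative of $u$ drops by $2l$, so
$l\leq4D$. By (F1), finitely many triangulations carry all of $\PP(\bar\kappa)$. For each of them,
the bendings and the masses are continuous in $u_{|S}$, so the corresponding parameters form a
closed bounded subset of $\RR_+^S$. Hence $\PP(\bar\kappa)$ is a finite union of compact sets, on
each of which $\kappa$ is continuous.
\end{proof}

\section{Two Lemmas on convex stalks}\label{sec:stalk}

\begin{defi}
Fix $\theta>0$. A \emph{convex stalk} is a continuous, $\theta$-periodic, piecewise sinusoidal
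function $\rho:\RR\to\RR$ whose derivative jumps upward at each corner.
\end{defi}

The stalks of a Q-convex function are of this kind. As above, $K(\rho)$ is the length of
$\gamma_\rho$ over $[0,\theta]$. Where $\rho$ is a sinusoid, $\gamma_\rho$ lies in a plane through
the origin, hence runs along a great circle.

\subsection{Monotonicity}

\begin{lem}\label{lem:mono}
Let $\rho_0\leq\rho_1$ be convex stalks. Then $K(\rho_0)\geq K(\rho_1)$. If $\rho_0<\rho_1$
everywhere, then $K(\rho_0)>K(\rho_1)$.
\end{lem}

\begin{proof}
For $\lambda\in[0,1]$, the function $\rho=(1-\lambda)\rho_0+\lambda\rho_1$ is a convex stalk. Let
$\phi_j\in\RR/\theta\ZZ$ be the points where $\rho_0$ or $\rho_1$ has a corner. As $\lambda$ grows,
each point of the broken geodesic $\gamma_\rho$ moves north with speed
$(\rho_1-\rho_0)/(1+\rho^2)$. By \eqref{eq:gamma}, the northward component of the unit tangent is
$\rho'/\sqrt{1+\rho^2+\rho'^2}$, which is an increasing function of $\rho'$. The first variation
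formula for length gives
\[
\frac{\dd K(\rho)}{\dd\lambda}
=-\sum_j\frac{\rho_1-\rho_0}{1+\rho^2}(\phi_j)
\left[\frac{\rho'}{\sqrt{1+\rho^2+\rho'^2}}\right]_{\phi_j^-}^{\phi_j^+}.
\]
For $0<\lambda<1$ every bracket is positive, which proves the first claim. If $\rho_1-\rho_0$ is
positive on $\RR$, it is not a sinusoid. The sum is then non-empty, and the derivative is negative.
\end{proof}

\subsection{Lower bound}

The next statement is the part of the Lorentzian Volkov Lemma of \cite{Br} that we need.

\begin{lem}\label{lem:wedge}
If a convex stalk $\rho$ is a sinusoid on an interval of length $\pi$, then $K(\rho)\geq\theta$ or
$K(\rho)>2\pi$.
\end{lem}

\begin{proof}
We may take the interval to be $[0,\pi]$. Write $\gamma=\gamma_\rho$, and let $d$ be the spherical
distance. The arc $\gamma_{|[0,\pi]}$ has length $\pi$ and antipodal ends, so
$d(\gamma(\pi),\cdot)=\pi-d(\gamma(0),\cdot)$. The points $\gamma(0)$ and $\gamma(\theta)$ have the
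same latitude.
\begin{itemize}
\item If $\theta<\pi$, then by periodicity $\rho$ has no corner. A sinusoid of period $\theta$ is
zero, so $K(\rho)=\theta$.
\item If $\pi\leq\theta\leq2\pi$, following a parallel gives
$d(\gamma(0),\gamma(\theta))\leq2\pi-\theta$. Hence
$K(\rho)\geq\pi+d(\gamma(\pi),\gamma(\theta))\geq\theta$.
\item If $\theta>2\pi$, let $\beta=d(\gamma(0),\gamma(2\pi))$, which is the difference of latitude
between these two points. The arc $\gamma_{|[\pi,2\pi]}$ has length at least $\pi-\beta$. The arc
$\gamma_{|[2\pi,\theta]}$ changes latitude by $\beta$ and does not follow a meridian, so it is
longer than $\beta$. Hence $K(\rho)>2\pi$.\qedhere
\end{itemize}
\end{proof}

\section{Maximum principle}\label{sec:max}

\subsection{Comparison of heights}

\begin{prop}\label{prop:comp}
Let $u,v$ be Q-convex, with $\kappa_\sigma(v)\leq\kappa_\sigma(u)$ for all $\sigma\in S$. Then
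$v\leq u$.
\end{prop}

\begin{proof}
Suppose that $m=\max_\Sigma(\sqrt v-\sqrt u)$ is positive. The function
\[
F=v-(\sqrt u+m)^2=(v-u)-2m\sqrt u-m^2
\]
has maximum $0$. Take a triangulation carrying $u$, and a segment in one of its closed triangles.
Along this segment $v-u$ is convex by \eqref{eq:conv}, and $\sqrt u$ is strictly concave, its graph
being an arc of a circle. So $F$ is strictly convex along the segment. Its maximum is therefore
attained at some $\sigma\in S$.

We have $v(\sigma)>0$, so $\kappa_\sigma(u)\geq\kappa_\sigma(v)>0$ and $u(\sigma)>0$. Both stalks
$\rho_u,\rho_v$ at $\sigma$ are thus defined. By strict convexity, the derivative of $F$ at
$\sigma$ is negative in every direction. This derivative is $2\sqrt{v(\sigma)}\,(\rho_v-\rho_u)$.
Hence $\rho_v<\rho_u$ everywhere, and Lemma~\ref{lem:mono} gives
$\kappa_\sigma(v)>\kappa_\sigma(u)$, a contradiction.
\end{proof}

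\subsection{Raising a vertex}

\begin{lem}\label{lem:raise}
Let $u$ be Q-convex, with $\kappa_\sigma(u)<\theta_\sigma$ and $\kappa_\sigma(u)\leq2\pi$ for all
$\sigma$. Let $\sigma_0\in S$. There is a function $w\geq0$, equal to $1$ at $\sigma_0$ and to $0$
on $S\setminus\{\sigma_0\}$, such that for small $\varepsilon\geq0$ the functions $u+\varepsilon w$
are Q-convex and carried by a single triangulation.
\end{lem}

\begin{proof}
At no point of $S$ is $q$ a sinusoid on an interval of length $\pi$. This follows from
Lemma~\ref{lem:wedge} when $h>0$, and from $q>0$ when $h=0$. Call an edge \emph{bent} if its
bending is positive. Then every point of $S$ is an end of a bent edge, and consecutive bent edges
make angles smaller than $\pi$.

Cut $\Sigma$ along the bent edges. Each piece is a compact flat surface with no marked point
inside. It has geodesic sides and at least one corner, and all its angles are smaller than $\pi$.
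By the Gauss-Bonnet formula it is a disc. Its boundary develops to a locally convex closed curve of
total turning $2\pi$, so the piece is a convex plane polygon. On this polygon $u+|x|^2$ is affine,
since no interior edge is bent.

On each polygon, assign the value $1$ to the corners at $\sigma_0$ and $0$ to the others. Let $w$
be the largest convex function not exceeding these values. The corners are extreme points, so $w$
takes the assigned values and is affine on each side. It is non-negative, and affine on the
triangles of some triangulation by diagonals. We obtain a continuous function $w$ on $\Sigma$ and a
triangulation carrying every $u+\varepsilon w$. The bendings of $u+\varepsilon w$ along the
diagonals are non-negative because $w$ is convex on each polygon. Those along the bent edges of $u$
remain positive for small $\varepsilon$.
\end{proof}

\subsection{Proof of the main Theorem}

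The following statement contains the Theorem of \cite{Br} quoted in the introduction. It also covers
the limiting cases $\bar\kappa_\sigma=\theta_\sigma$. We believe that existence in these cases
already appears in the journal version of \cite{Br}, and claim no priority for it.

\begin{theo}\label{theo:main}
Let $\bar\kappa\in\RR_+^S$. Up to equivalence, $(\Sigma,S)$ has at most one convex polyhedral
embedding into a radiant spacetime $M$ whose marked lines have masses $\bar\kappa$.

If $\bar\kappa_\sigma\leq\min(\theta_\sigma,2\pi)$ for all $\sigma$ and $\bar\kappa\neq\theta$,
then such an embedding exists, and $M$ is homeomorphic to $\Sigma\times\RR$.
\end{theo}

\begin{proof}
By Theorem~\ref{theo:dict} and Proposition~\ref{prop:convex}, these embeddings correspond to the
Q-convex functions $u$ with $\kappa(u)=\bar\kappa$. By Proposition~\ref{prop:comp}, there is at
most one.

For existence, assume first that $\bar\kappa_\sigma<\theta_\sigma$ and $\bar\kappa_\sigma\leq2\pi$
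for all $\sigma$. By Theorem~\ref{theo:compact}, some $u\in\PP(\bar\kappa)$ maximises
$\sum_{\sigma\in S}u(\sigma)$. Suppose that $\kappa_{\sigma_0}(u)<\bar\kappa_{\sigma_0}$, and
consider $u+\varepsilon w$ as in Lemma~\ref{lem:raise}, with $\varepsilon>0$ small.
\begin{itemize}
\item At $\sigma_0$, the mass stays below $\bar\kappa_{\sigma_0}$ by continuity.
\item At $\sigma\neq\sigma_0$, the height $h$ is unchanged. If $h=0$, the mass stays zero. If
$h>0$, the stalk does not decrease, since $w\geq0=w(\sigma)$. By Lemma~\ref{lem:mono} the mass does
not increase.
\end{itemize}
Thus $u+\varepsilon w\in\PP(\bar\kappa)$, and its sum over $S$ exceeds that of $u$ by
$\varepsilon$. This contradiction proves that $\kappa(u)=\bar\kappa$.

In the limiting cases, apply the above to $\lambda\bar\kappa$ with $0<\lambda<1$. The solutions lie
in the compact set $\PP(\bar\kappa)$, on which $\kappa$ is continuous. Any limit point as
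$\lambda\to1$ has masses $\bar\kappa$.
\end{proof}

\end{document}
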